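\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\te}{\theta}
\newcommand{\veps}{\varepsilon}
\newcommand{\Pz}{P_{n,\theta_0}}
\newcommand{\given}{\,|\,}

\title{Counting the straw in a haystack:\\
A short proof of posterior concentration\\ for possibly sparse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castillo and van der Vaart proved that the posterior distribution of a sparse
normal mean vector contracts at the minimax rate under model selection priors
with exponentially decreasing weights on the dimension and heavy tails on the
nonzero coordinates. We derive their theorem from two elementary inequalities.
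The first controls the dimension by comparing all models of one size with all
models of a smaller size. The second controls the error within a model by two
Gaussian integrals. No tests, coverings or conditioned priors are needed, and
one argument serves for independent and dependent coordinates. The bounds are
nonasymptotic, and hold without the moment conditions of the original theorem.
\end{abstract}

\noindent\emph{AMS subject classifications.} 62G05, 62G20.\\
\emph{Key words and phrases.} Gaussian sequence model, sparsity, model
selection prior, Bayes factor, posterior contraction.

\section{Introduction}

In the normal means model the data $X=(X_1,\ldots,X_n)$ are given by
\begin{equation}\label{model}
X_i=\te_i+\veps_i,\qquad i=1,\ldots,n,
\end{equation}
where the errors $\veps_i$ are i.i.d.\ $N(0,1)$. The unknown vector $\te$ is
called \emph{nearly black} if it lies in the set $\ell_0[p_n]$ of vectors with
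at most $p_n$ nonzero coordinates, for some $p_n=o(n)$. For the losses
\[
d_q(\te,\te')=\sum_{i=1}^n|\te_i-\te_i'|^q,\qquad 0<q\le2,
\]
the minimax risk over this set has the order $p_n\log^{q/2}(n/p_n)$; see
\cite{DJHS}.

Johnstone and Silverman \cite{JS} attained this rate by empirical Bayes
thresholding. Castillo and van der Vaart \cite{CV} attained it with the full
posterior distribution, for priors that draw a dimension, then a support, and
then the nonzero values. Their main result (Theorem~2.2 in \cite{CV}, resting on
the dimension bound of Theorem~2.1 and extended to dependent coordinates in
Theorem~2.4) asks little of the prior on dimension. Beyond a multiple of $p_n$
its weights should decrease geometrically, and the weight of $p_n$ itself should
not be too small. Their proof bounds the dimension by conditioning the prior on
the coordinates in the true support, with separate arguments for two types of
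decrease. It then splits each small model into shells, covers these by balls,
and combines a test for each ball with volume estimates of prior masses.

More direct analyses have since been given for related priors. Castillo,
Schmidt-Hieber and van der Vaart \cite{CSV} avoid tests for Laplace densities,
with weights that drop by a power of $n$ at each step, and obtain the square rate
$p_n\log n$ in model (\ref{model}). Gao, van der Vaart and Zhou \cite{GVZ} use
elliptical Laplace densities and weights that are exponentially small in the
complexity of a model. Martin, Mess and Walker \cite{MMW} and Belitser and
Nurushev \cite{BN} combine such strong penalties with normal priors centered at
the data. Surveys are given in \cite{BCG,Cas}. These results do not cover
geometric weights, or the beta-binomial prior proposed in \cite{CV}, and we know
of no proof of the theorem in its full generality other than the original one.

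The obstacle is the dimension. Comparing every model with the true one costs a
factor $\binom n{p_n}$, the reciprocal of the true model's share of the weight of
its dimension. Geometric weights offset this factor only at dimensions of the
order $p_n\log(n/p_n)$. We compare instead with \emph{all} models of a given size
$m\ge p_n$. A model of size $k>m$ is a model of size $m$ together with $k-m$
coordinates of pure noise. The first part cancels against the denominator of
Bayes's formula, and the second has a Bayes factor with mean one. For independent
coordinates and weights $\pi_n$ on the dimension, counting the choices of the
second part gives
\begin{equation}\label{intro}
\text{expected posterior probability of dimension }k
\ \le\ \binom km\frac{\pi_n(k)}{\pi_n(m)}.
\end{equation}
The factor $\binom km$ is free of $n$, and polynomial in $k$. Once the dimension
is under control, a crude bound within each model finishes the proof.

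The unit mean of likelihood ratios at noise coordinates is also what drives
Proposition~4.1 of \cite{CV}, where a simplification is credited to S.~Ghosal.
The comparison of two whole dimensions, which replaces the conditioning there,
appears to be new. Our bound within a model is a short version of the direct
method of \cite{CSV,GVZ}. It uses the known device of raising a posterior
probability to a fractional power before taking its expectation
(cf.\ \cite{Wal,BN}), and a comparison of prior densities that also occurs in the
proof of Lemma~5.4 of \cite{CV}. No result of these papers is used in the proofs.

Section~\ref{main} contains the statements. Section~\ref{secdim} proves the bound
on the dimension and Section~\ref{secrec} the contraction rate.
Section~\ref{seccomp} deduces the sub-Gaussian bound for complexity priors
(Theorem~2.5 in \cite{CV}) from the same estimate.

\subsection{Notation}
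The support of $\te$ is $S_\te=\{i:\te_i\ne0\}$. For $S\subset\{1,\ldots,n\}$,
with cardinality $|S|$, we regard $\RR^S$ as the subspace of $\RR^n$ of vectors
that vanish outside $S$, and write $u_S$ for the orthogonal projection of $u$ on
it. Integrals over $\RR^S$ refer to $|S|$-dimensional Lebesgue measure; the space
$\RR^\varnothing=\{0\}$ carries a unit mass and the density $g_\varnothing=1$.
The Euclidean norm and inner product are $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$. The symbol $\Pz$ denotes expectation when
$X=\te_0+\veps$ follows (\ref{model}). Throughout, $p_n$ is an integer with
$1\le p_n\le n$.

\section{Main results}\label{main}

As in \cite{CV}, the prior $\Pi_n$ is the law of a vector $\te$ generated as
follows.
\begin{itemize}
\item[(P1)] Draw $k\in\{0,\ldots,n\}$ with probabilities $\pi_n(k)>0$.
\item[(P2)] Draw $S$ uniformly among the subsets of $\{1,\ldots,n\}$ of size $k$.
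\item[(P3)] Draw $\te$ from a probability density $g_S$ on $\RR^S$.
\end{itemize}
Then $S_\te=S$ almost surely, and each support of size $k$ has prior probability
$w_k=\pi_n(k)/\binom nk$. The posterior probability of a Borel set $F$ is
\begin{equation}\label{bayes}
\Pi_n(F\given X)=
\frac{\sum_S w_{|S|}\int_{F\cap\RR^S}e^{-\|X-u\|^2/2}g_S(u)\,du}
{\sum_S w_{|S|}\int_{\RR^S}e^{-\|X-u\|^2/2}g_S(u)\,du}.
\end{equation}

\subsection{Dimensionality}
The condition of \emph{exponential decrease} is that, for constants $C\ge0$ and
$D>0$,
\begin{equation}\label{decrease}
\pi_n(k)\le D\,\pi_n(k-1),\qquad k>Cp_n.
\end{equation}

\begin{theorem}[Dimension]\label{thdim}
Let $\pi_n$ satisfy (\ref{decrease}) with $D<1$, and let $g_S$ be the product of
$|S|$ copies of a density $g$ on $\RR$. There is a constant $A\ge1$, depending on
$C$ and $D$ only, such that
\[
\sup_{\te_0\in\ell_0[p_n]}\Pz\Pi_n\bigl(\te:|S_\te|>Ap_n\given X\bigr)
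\le e^{-p_n}.
\]
\end{theorem}

Letting $p_n\to\infty$ gives Theorem~2.1 of \cite{CV}. There $g$ must have mean
zero and finite variance; here it is arbitrary.

\subsection{Recovery}
For recovery the tails of $g$ matter. We take $g=e^h$, where $h:\RR\to\RR$
satisfies, for a constant $L$,
\begin{equation}\label{lip}
|h(x)-h(y)|\le L(1+|x-y|),\qquad x,y\in\RR.
\end{equation}
The rate is any positive number $r_n$ with
\begin{equation}\label{rate}
r_n^2\ge\max\Bigl\{p_n\log\frac n{p_n},\ \log\frac1{\pi_n(p_n)}\Bigr\}.
\end{equation}

\begin{theorem}[Recovery]\label{threc}
Let $\pi_n$ satisfy (\ref{decrease}) with $D<1$, and let $g_S$ be the product of
$|S|$ copies of a density $e^h$ that satisfies (\ref{lip}). There is a constant
$M$, depending on $C,D,L$ and $h(0)$ only, such that for $p_n\le n/e$, every
$r_n$ as in (\ref{rate}) and every $q\in(0,2]$,
\[
\sup_{\te_0\in\ell_0[p_n]}\Pz\Pi_n\bigl(\te:d_q(\te,\te_0)>Mr_n^qp_n^{1-q/2}
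\given X\bigr)\le2e^{-p_n}.
\]
\end{theorem}

For $p_n\to\infty$ and $p_n/n\to0$ this gives Theorem~2.2 of \cite{CV}, again
without moment conditions. If $\log(1/\pi_n(p_n))$ is at most a multiple of
$p_n\log(n/p_n)$, then the rate is minimax for every $q$.

\subsection{Dependent priors}
For densities that are not products we use conditions (2.5)--(2.7) of \cite{CV}.
The first two are that, for a constant $c_1\ge0$, all $S'\subset S$ and all
$u,v\in\RR^S$,
\begin{align}
\log g_S(u)-\log g_S(v)&\le c_1|S|+\tfrac1{64}\|u-v\|^2,\label{gone}\\
\bigl|\log g_S(u)-\log g_{S'}(u_{S'})\bigr|
&\le c_1|S|+\tfrac1{64}\|u_{S\setminus S'}\|^2.\label{gtwo}
\end{align}
The third is that there are constants $C_1,m_1>0$ and probability densities
$\gamma_U$ on $\RR^U$ such that, for disjoint sets $V$ and $U$,
\begin{equation}\label{mix}
g_{V\cup U}(v+u)\le C_1m_1^{|V|+|U|}g_V(v)\gamma_U(u),
\qquad v\in\RR^V,\ u\in\RR^U.
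\end{equation}

\begin{theorem}[Recovery, dependent priors]\label{thdep}
Assume (\ref{decrease}) and (\ref{mix}), with $Dm_1<1$. Then the conclusion of
Theorem~\ref{thdim} holds. If (\ref{gone}) and (\ref{gtwo}) are satisfied as
well, then so does the conclusion of Theorem~\ref{threc}. The constants $A$ and
$M$ depend only on the constants in these conditions.
\end{theorem}

This contains Theorem~2.4 of \cite{CV}, which requires in addition finite second
moments and $C=0$ in (\ref{decrease}).

\subsection{Complexity priors}
Suppose now that, for constants $a,b,C_2>0$ and with the exponent read as $0$ for
$k=0$,
\begin{equation}\label{complexity}
\pi_n(k)\le C_2e^{-ak\log(bn/k)},\qquad 0\le k\le n.
\end{equation}

\begin{theorem}[Recovery, complexity priors]\label{thcomp}
Assume (\ref{gone}), (\ref{gtwo}) and (\ref{complexity}), with $a\ge1$ and
$b\ge e^{7+2c_1}$. Then, for $1\le p_n\le n$, every $r_n$ as in (\ref{rate}) and
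every $r\ge0$,
\[
\sup_{\te_0\in\ell_0[p_n]}\Pz\Pi_n\bigl(\te:\|\te-\te_0\|>9r_n+2r\given X\bigr)
\le2C_2^2e^{-r^2/10}.
\]
\end{theorem}

Theorem~2.5 of \cite{CV} is this statement with the radius $45r_n+10r$, under the
extra assumption of finite second moments.

\subsection{Examples}
The following two examples fall outside the original statements.

\begin{example}[Beta-binomial prior, Cauchy density]
Mixing the binomial$(n,\alpha)$ law over $\alpha\sim\operatorname{Beta}(1,n+1)$
gives $\pi_n(k)/\pi_n(k-1)=(n-k+1)/(2n-k+1)$. This ratio is at most $1/2$, and it
is at least $1/3$ for $k\le n/2$. Hence (\ref{decrease}) holds, and
$\pi_n(p_n)\ge3^{-p_n}/2$ for $p_n\le n/e$. The Cauchy density has a Lipschitz
logarithm, so Theorem~\ref{threc} gives the minimax rate for it.
\end{example}

\begin{example}[Binomial prior, dependent coordinates]
The binomial$(n,p_n/n)$ law has $\pi_n(k)/\pi_n(k-1)\le p_n/k$ for $k>p_n$. It
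therefore satisfies (\ref{decrease}) with $D=1/C$, for every $C\ge1$. Its mode is
$p_n$, so that $\pi_n(p_n)\ge1/(n+1)$. Theorem~\ref{thdep} gives the minimax rate
for all densities with (\ref{gone})--(\ref{mix}), whatever the value of $m_1$.
\end{example}

\subsection{Discussion}
The two halves of the proof use separate properties of the densities $g_S$. The
dimension depends only on their approximate factorization (\ref{mix}), and the
error in a given dimension only on their slow variation. The results of \cite{CV}
on weak $\ell_s$-balls and its lower bounds (Theorems~2.6--2.9 there) are not
treated in this paper.

\section{Proof of Theorem~\ref{thdim}}\label{secdim}

Product densities satisfy (\ref{mix}) with $C_1=m_1=1$ and $\gamma_U=g_U$. We
therefore work under (\ref{mix}) and $Dm_1<1$, which also proves the first
assertion of Theorem~\ref{thdep}. The following proposition is the general form
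of (\ref{intro}).

\begin{proposition}\label{propdim}
If (\ref{mix}) holds, then for $1\le m<k\le n$ and $\te_0\in\ell_0[m]$,
\[
\Pz\Pi_n\bigl(\te:|S_\te|=k\given X\bigr)
\le C_1m_1^k\binom km\frac{\pi_n(k)}{\pi_n(m)}.
\]
\end{proposition}

\begin{proof}
Let $B_S=\int_{\RR^S}e^{\langle X,u\rangle-\|u\|^2/2}g_S(u)\,du$ be the Bayes
factor of the model $S$ against the empty model, and let $\tilde B_S$ be the same
integral with $\gamma_S$ in place of $g_S$. Keeping only the models of size $m$
in the denominator of (\ref{bayes}), we find
\begin{equation}\label{layers}
\Pi_n\bigl(|S_\te|=k\given X\bigr)
\le\frac{w_k\sum_{|S|=k}B_S}{w_m\sum_{|V|=m}B_V}.
\end{equation}
Fix a set $J\supset S_{\te_0}$ of size exactly $m$. A set $S$ of size $k$ has at
least $k-m$ elements outside $J$. Thus it is a disjoint union $V\cup U$ with
$|V|=m$ and $U\subset J^c$, and then $B_S\le C_1m_1^kB_V\tilde B_U$ by
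(\ref{mix}). Distinct sets $S$ give distinct pairs $(V,U)$, whence
\[
\sum_{|S|=k}B_S\le C_1m_1^k\sum_{|V|=m}B_V
\sum_{U\subset J^c,\,|U|=k-m}\tilde B_U.
\]
The sum over $V$ cancels in (\ref{layers}). For $U\subset J^c$ the vector $X_U$
is standard normal, so $\Pz\tilde B_U=1$ by Fubini's theorem. The expectation of
(\ref{layers}) is therefore at most $C_1m_1^k$ times
\[
\frac{w_k}{w_m}\binom{n-m}{k-m}=\binom km\frac{\pi_n(k)}{\pi_n(m)}.\qedhere
\]
\end{proof}

By increasing $C$ we may assume that it is a positive integer. Put $m=Cp_n$, and
fix $t>0$ with $\lambda=(1+t)Dm_1<1$. For $k>m$ we have
$\pi_n(k)/\pi_n(m)\le D^{k-m}$ by (\ref{decrease}), and
$\binom km\le(1+t)^kt^{-m}$ by the binomial theorem. For $A\ge C$ and
$\te_0\in\ell_0[p_n]$ the proposition now gives
\[
\Pz\Pi_n\bigl(|S_\te|>Ap_n\given X\bigr)
\le C_1(tD)^{-m}\sum_{k>Ap_n}\lambda^k
\le\frac{C_1}{1-\lambda}\bigl[(tD)^{-C}\lambda^A\bigr]^{p_n}.
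\]
(The left side is zero if $m\ge n$.) For a large enough constant $A$ the right
side is at most $e^{-p_n}$, for all $p_n\ge1$. \qed

\section{Proof of Theorems~\ref{threc} and~\ref{thdep}}\label{secrec}

Beyond the bound on the dimension, we need one property of the densities: for a
constant $c\ge0$, all sets $S,T$ and all $u\in\RR^S$, $v\in\RR^T$,
\begin{equation}\label{flat}
\log g_S(u)-\log g_T(v)\le c(|S|+|T|)+\tfrac1{64}\|u-v\|^2.
\end{equation}
For product densities this holds with $c=L+16L^2+|h(0)|$. Indeed, (\ref{lip})
gives $h(u_i)-h(v_i)\le L+16L^2+(u_i-v_i)^2/64$; sum over $i\in S\cup T$, and
remove the terms $h(0)$ contributed by the indices that lie in only one of the
sets. Under (\ref{gone}) and (\ref{gtwo}) it holds with $c=3c_1/2$. To see this,
put $I=S\cap T$ and pass from $g_S(u)$ to $g_I(u_I)$, $g_I(v_I)$ and $g_T(v)$ in
turn. The three square norms that arise add up to $\|u-v\|^2$, and
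$|I|\le(|S|+|T|)/2$.

\begin{proposition}\label{proprec}
Assume (\ref{flat}) and put $K=24e^c$. For $0\le k\le n$, $1\le p\le n$,
$\te_0\in\ell_0[p]$ and $\rho\ge0$,
\[
\Pz\Pi_n\bigl(\te:|S_\te|=k,\ \|\te-\te_0\|>\rho\given X\bigr)
\le\biggl[K^{k+3p}\binom nk\binom np\frac{\pi_n(k)}{\pi_n(p)}\biggr]^{1/2}
e^{-\rho^2/40}.
\]
\end{proposition}

\begin{proof}
Fix $J\supset S_{\te_0}$ of size $p$, and write $z=u-\te_0$. In (\ref{bayes}) we
may replace the likelihood by
$\Lambda(u)=e^{\langle\veps,z\rangle-\|z\|^2/2}$. By (\ref{flat}), the term of
the model $J$ alone makes the denominator at least
\[
w_p\,g_J(\te_0)e^{-2cp}\int_{\RR^J}e^{\langle\veps,z\rangle-\|z\|^2}\,dz
\ge w_p\,g_J(\te_0)e^{-2cp},
\]
since the integral equals $\pi^{p/2}e^{\|\veps_J\|^2/4}$.

Let $|S|=k$ and $T=S\cup J$. For $u\in\RR^S$ we have $z\in\RR^T$, and hence
$\langle\veps,z\rangle\le\frac34\|\veps_T\|^2+\frac13\|z\|^2$. Since
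$\frac12-\frac13-\frac1{64}>\frac1{20}+\frac1{10}$, a second use of (\ref{flat})
shows that, for $\|z\|>\rho$,
\[
\Lambda(u)g_S(u)\le g_J(\te_0)
\exp\Bigl(c(k+p)+\tfrac34\|\veps_T\|^2-\tfrac1{20}\rho^2
-\tfrac1{10}\|z_S\|^2\Bigr).
\]
The integral of $e^{-\|z_S\|^2/10}$ over $u\in\RR^S$ is $(10\pi)^{k/2}\le6^k$.
On division by the denominator $g_J(\te_0)$ cancels, and
\[
\Pi_n\bigl(S_\te=S,\ \|\te-\te_0\|>\rho\given X\bigr)
\le\frac{w_k}{w_p}\,6^ke^{c(k+3p)}e^{3\|\veps_T\|^2/4-\rho^2/20}.
\]
The left side is a probability, so it is also bounded by the square root of the
right side. As $\Pz e^{3\|\veps_T\|^2/8}=2^{|T|}\le2^{k+p}$, its expectation is
at most $(K^{k+3p}w_k/w_p)^{1/2}e^{-\rho^2/40}$. Summing over the $\binom nk$
sets $S$ gives the result.
\end{proof}

Let $p=p_n\le n/e$, so that $p\le r_n^2$, and let $A\ge1$ be the constant of
Section~\ref{secdim}. For $k\le Ap$, and in particular for $k=p$, the binomial
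theorem and (\ref{rate}) give
\[
\binom nk\le\Bigl(\frac np\Bigr)^k\Bigl(1+\frac pn\Bigr)^n\le e^{(A+1)r_n^2}.
\]
Also $K^{k+3p}\le K^{(A+3)r_n^2}$ and $\pi_n(k)/\pi_n(p)\le e^{r_n^2}$, and there
are at most $Ap+1\le e^{Ar_n^2}$ such values of $k$. We sum the bound of
Proposition~\ref{proprec} over them, with $\rho^2=Mr_n^2$, and obtain
\[
\Pz\Pi_n\bigl(|S_\te|\le Ap,\ \|\te-\te_0\|^2>Mr_n^2\given X\bigr)
\le e^{(H-M/40)r_n^2},
\]
for a constant $H$ that depends on $A$ and $K$ only. Choose $M\ge A+1$ with
$M\ge40(H+1)$. Together with the bound on the dimension, this shows that outside
a set of expected posterior mass at most $2e^{-p}$ the vector $\te-\te_0$ has at
most $Mp$ nonzero coordinates and square norm at most $Mr_n^2$. For such vectors
H\"older's inequality gives
\[
d_q(\te,\te_0)\le\|\te-\te_0\|^q(Mp)^{1-q/2}\le Mr_n^qp^{1-q/2}.
\]
This proves Theorem~\ref{threc} and the second assertion of
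Theorem~\ref{thdep}. \qed

\section{Proof of Theorem~\ref{thcomp}}\label{seccomp}

Here Proposition~\ref{proprec} can be summed over all dimensions. It applies with
$K=24e^{3c_1/2}$, and $b\ge4eK$. By (\ref{complexity}) and the inequality
$\binom nk\le(en/k)^k$,
\[
K^k\binom nk\pi_n(k)\le C_24^{-k},\qquad 0\le k\le n.
\]
For $k=p=p_n$ this yields $K^p\binom np\le C_2/\pi_n(p)$, whence
$K^{3p}\binom np/\pi_n(p)\le C_2^3\pi_n(p)^{-4}\le C_2^3e^{4r_n^2}$. Consequently
\[
\Pz\Pi_n\bigl(\|\te-\te_0\|>\rho\given X\bigr)
\le C_2^2e^{2r_n^2-\rho^2/40}\sum_{k\ge0}2^{-k}.
\]
The choice $\rho=9r_n+2r$ has $\rho^2/40\ge2r_n^2+r^2/10$. \qed

\begin{thebibliography}{99}

\bibitem{BCG} Banerjee, S., Castillo, I. and Ghosal, S. (2021). Bayesian
inference in high-dimensional models. arXiv:2101.04491.

\bibitem{BN} Belitser, E. and Nurushev, N. (2020). Needles and straw in a
haystack: Robust confidence for possibly sparse sequences. \emph{Bernoulli}
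\textbf{26} 191--225.

\bibitem{Cas} Castillo, I. (2024). Bayesian nonparametric statistics, St-Flour
lecture notes. arXiv:2402.16422.

\bibitem{CSV} Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015).
Bayesian linear regression with sparse priors. \emph{Ann. Statist.} \textbf{43}
1986--2018.

\bibitem{CV} Castillo, I. and van der Vaart, A. (2012). Needles and straw in a
haystack: Posterior concentration for possibly sparse sequences. \emph{Ann.
Statist.} \textbf{40} 2069--2101.

\bibitem{DJHS} Donoho, D. L., Johnstone, I. M., Hoch, J. C. and Stern, A. S.
(1992). Maximum entropy and the nearly black object. \emph{J. Roy. Statist. Soc.
Ser. B} \textbf{54} 41--81.

\bibitem{GVZ} Gao, C., van der Vaart, A. W. and Zhou, H. H. (2020). A general
framework for Bayes structured linear models. \emph{Ann. Statist.} \textbf{48}
2848--2878.

\bibitem{JS} Johnstone, I. M. and Silverman, B. W. (2004). Needles and straw in
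haystacks: Empirical Bayes estimates of possibly sparse sequences. \emph{Ann.
Statist.} \textbf{32} 1594--1649.

\bibitem{MMW} Martin, R., Mess, R. and Walker, S. G. (2017). Empirical Bayes
posterior concentration in sparse high-dimensional linear models.
\emph{Bernoulli} \textbf{23} 1822--1847.

\bibitem{Wal} Walker, S. (2004). New approaches to Bayesian consistency.
\emph{Ann. Statist.} \textbf{32} 2028--2043.

\end{thebibliography}
\end{document}
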